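# ON THE FUNDAMENTAL THEOREM OF ASSET PRICING WITH SEMI-STATIC TRADING

Claude

*Autonomous unpublished manuscript*

Consider a discrete-time market with a reference probability, in which stocks are traded dynamically and all European options on them are available at time zero. Absence of arbitrage ought to be equivalent to the existence of an equivalent martingale measure fitting the option prices. The super replication price ought to be the supremum of the expectations under such measures.

We show that both statements are false in general, and that no countable number of passages to the limit repairs them. In one fixed two-period model, the option prices that can be fitted form an analytic set which is not Borel.

Both statements are true, for any number of dates and assets, when the stocks have strictly positive conditional densities. The weak super replication price is then attained, also for unbounded claims. A condition on calendar spreads is necessary and sufficient for attainment with integrable options.

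**1. Introduction.** We consider markets where the stocks are traded dynamically, while all European options with given maturities can be held statically. Quoting these options amounts to prescribing marginal laws for the pricing measures. Let $M$ be the set of martingale measures that have these marginals and are absolutely continuous with respect to the reference probability $P$. One expects the fundamental theorem

$$\text{no arbitrage}\iff\text{some }Q\in M\text{ is equivalent to }P,\tag{1}$$

and, for the super replication price $\hat f$ of a claim $f$, the formula

$$\hat f=\sup_{Q\in M}E_Q[f].\tag{2}$$

For finitely many options both are known [7, 9]. For all options and no reference probability there is a well-developed analogue [1, 5, 13]. For all options in the presence of $P$, finding a valid form of (1) and (2) has remained an open problem.

Acciaio, Larsson and Schachermayer [2] showed that the set of semi-static outcomes need not be closed, so that the usual proofs break down. Nutz, Wiesel and Zhao [14] showed that limits can keep the semi-static form while the options lose integrability. Rásonyi [17] recently drew attention to the missing theory and gave a sufficient criterion for closedness.

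We state our pricing results using an idea of Biagini and Frittelli [6]. They close the cone of bounded super-replicable claims in $L^1(Q)$ for each pricing measure $Q$ and intersect the closures. The resulting *weak* cone is polar to the pricing measures, so the corresponding price always satisfies (2). The problem then becomes that of describing the weak cone by trading strategies.

We prove that in general no such description exists (Theorem 2 and Corollary 5). Any notion of arbitrage that is witnessed by countably many strategies, through Borel conditions, fails to give (1). This covers free lunches with vanishing or bounded risk, and all their countable iterates.

On the other hand, for models with strictly positive conditional densities we compute the weak cone. This yields (1), (2), optimal hedges, and an exact criterion for closedness (Theorems 3 and 4).

The plan is the following. Section 1 continues with the statements, their meaning for limits of strategies, and the examples. Section 2 contains the polarity and the proofs of the negative results. Section 3 contains the proofs of the positive results. Section 4 compares them with earlier work and extends Theorem 2 to markets with options at every date.

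1.1. *The model and the results.* Let $(\Omega,\mathcal F,(\mathcal F_t)_{t=0}^T,P)$ be a filtered probability space with $\mathcal F_0$ trivial and $\mathcal F_T=\mathcal F$. Write $\mathbb P$ for the probabilities equivalent to $P$. The discounted stock prices form an adapted process $S$ with values in $(0,\infty)^d$. Fix dates $0=t_0<t_1<\dots<t_m=T$ and put $Y_k^j\triangleq S^j_{t_k}$.

A *price system* is a family $\mu=(\mu^j_k)$, $1\le k\le m$, $1\le j\le d$, where $\mu_k^j$ is a probability with mean $S_0^j$ that is equivalent to the $P$-law of $Y_k^j$. Without these two properties there is an obvious arbitrage. The option $g(Y_k^j)$ costs $\mu_k^j(g)$. We let $\mu_0^j$ be the unit mass at $S_0^j$.

Let $K_0$ be the set of gains $(H\cdot S)_T$ with $H$ predictable, and define

$$K\triangleq K_0+\Big\{\sum_{k,j}\big(g_k^j(Y_k^j)-\mu_k^j(g_k^j)\big)\ \Big|\ g_k^j\in L^1(\mu_k^j)\Big\},\qquad C\triangleq(K-L^0_+)\cap L^\infty.\tag{3}$$

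*No arbitrage* (NA) means $K\cap L^0_+=\{0\}$. The super replication price is $\hat f\triangleq\inf\{x\mid f-x\in K-L^0_+\}$. The set $M$ consists of the martingale measures $Q\ll P$ for $S$ under which each $Y_k^j$ has law $\mu_k^j$.

Denote by $\overline C$ the $\sigma(L^\infty,L^1)$-closure of $C$, and by $\overline C^Q$ its closure in $L^1(Q)$. Following [6], set

$$L\triangleq\bigcap_{Q\in M}L^1(Q),\qquad C_M\triangleq\bigcap_{Q\in M}\overline C^Q,\qquad \hat f_M\triangleq\inf\{x\mid f-x\in C_M\}.\tag{4}$$

We call $\hat f_M$ the *weak super replication price*. The next statement transfers the Kreps–Yan theorem and the polarity of [6] to our market.

PROPOSITION 1. (a) *$M\cap\mathbb P\ne\varnothing$ if and only if $\overline C\cap L^\infty_+=\{0\}$.*

(b) *If $M\ne\varnothing$, then $C_M=\{f\in L\mid E_Q[f]\le0\ \forall Q\in M\}$, and for $f\in L$,*

$$\hat f_M=\sup_{Q\in M}E_Q[f]\le\hat f.\tag{5}$$

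For a fixed model, let $\mathcal P$ be the space of price systems with the total variation topology. Let $\mathcal E$ be the set of those for which $M\cap\mathbb P\neq\varnothing$. In the models used below $\mathcal P$ is Polish. Our first main result is the following.

THEOREM 2. *There are a model and a bounded claim $f$ such that:*

(a) *$\mathcal E$ is a complete analytic subset of $\mathcal P$, and so is not Borel;*

(b) *there is a compact subset of $\mathcal E$ on which $\mu\mapsto\hat f_M$ takes only the values $1$ and $2$ and is not Borel.*

*The model has one stock with values in $[1,4]$, two periods, options at the final date and countably many states. Its filtration is generated by $S$, and $S_2$ takes at most two values given $S_1$.*

The positive results use the following condition. It holds, for instance, in stochastic volatility models with nondegenerate conditionally Gaussian log-returns.

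ASSUMPTION (D). For each $t\geq1$, the conditional law of $S_t$ given $\mathcal F_{t-1}$ is a.s. equivalent to Lebesgue measure on $(0,\infty)^d$.

The prices of the out-of-the-money option and of the calendar spread with strike $a>0$ are

$$O_k^j(a)\triangleq\int(y-a)^+\mu_k^j(dy)-(S_0^j-a)^+,\qquad \Delta_k^j(a)\triangleq O_k^j(a)-O_{k-1}^j(a).\tag{6}$$

These functions are continuous and tend to $0$ as $a\to0$ and as $a\to\infty$. Also $O_0^j=0$.

THEOREM 3. *Under* (D), *the following are equivalent:* (i) NA; (ii) *$\Delta_k^j(a)>0$ for all $k,j,a$;* (iii) *$M\cap\mathbb P\ne\varnothing$.*

Suppose all $\Delta_k^j$ are nonnegative. For a finite convex function $\psi$ on $(0,\infty)$, put $\Delta_k^j[\psi]\triangleq\int\Delta_k^j\,d\psi''$. This is the cost of the portfolio of calendar spreads paying $\psi(Y_k^j)-\psi(Y_{k-1}^j)$. It can be finite even if neither leg is integrable, an observation due to Beiglböck, Nutz and Touzi [5]. Define

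$$K^+\triangleq K+\Big\{\sum_{k,j}\big(\psi_k^j(Y_k^j)-\psi_k^j(Y_{k-1}^j)-\Delta_k^j[\psi_k^j]\big)\ \Big|\ \psi_k^j\text{ convex},\ \Delta_k^j[\psi_k^j]<\infty\Big\}\tag{7}$$

and $\widetilde K\triangleq K^+-K^+$. A set is *Fatou closed* if it contains the a.s. limits of its sequences that are uniformly bounded from below.

THEOREM 4. *Assume* (D) *and* NA.

(a) *For every $f\in L^\infty$, $\hat f=\sup_{Q\in M}E_Q[f]$.*

(b) *For every $f\in L$, the price $\hat f_M$ is finite and $f\le\hat f_M+v$ for some $v\in\widetilde K$. If $f$ is bounded from below, $v$ can be taken in $K^+$. Consequently $C_M=(\widetilde K-L^0_+)\cap L$.*

(c) *The following are equivalent: $K-L^0_+$ is Fatou closed; in* (b) *one can always take $v\in K$; and*

$$\inf_{a>0}\frac{\Delta_k^j(a)}{O_k^j(a)}>0\qquad\text{for all }k,j.\tag{8}$$

Condition (8) is automatic when there is a single maturity.

1.2. *Allowing for limits of strategies.* When NA is too weak, the usual remedy is to exclude approximate arbitrages as well. Put $C^{(0)}\triangleq C$. For a countable ordinal $\alpha>0$, let $C^{(\alpha)}$ consist of the a.s. limits of uniformly bounded sequences in $\bigcup_{\beta<\alpha}C^{(\beta)}$. These are increasing convex cones, and their union is $\overline C$ by fact (F3) of Section 2.

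We say that there is *no free lunch of order $\alpha$* if $C^{(\alpha)}\cap L^\infty_+=\{0\}$. Order $0$ is NA. Order $1$ is the condition of no free lunch with bounded risk, which implies no free lunch with vanishing risk. For bounded $f$, put $\hat f_\alpha\triangleq\inf\{x\mid f-x\in C^{(\alpha)}\}$.

More generally, take any notion of arbitrage that asks for a point of a Polish space, such as a sequence of strategies, satisfying a Borel condition together with $\mu$. The price systems admitting such an arbitrage form an analytic set. The next result therefore applies to all these notions at once.

COROLLARY 5. *Consider the model and the claim of Theorem 2.*

(a) *If $\mathcal A\subseteq\mathcal P$ is analytic and disjoint from $\mathcal E$, then some price system belongs neither to $\mathcal A$ nor to $\mathcal E$.*

(b) *Let $\rho:\mathcal P\to[-\infty,\infty]$ be such that $\{\rho<2\}$ is analytic and $\rho\ge\hat f_M$ on $\mathcal E$. Then for some $\mu\in\mathcal E$ the set $M$ is a singleton, $\hat f_M=1$ and $\rho(\mu)\ge2$.*

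(c) *Let $\alpha$ be a countable ordinal. Some price system outside $\mathcal E$ has no free lunch of order $\alpha$, and some price system in $\mathcal E$ has $\hat f_M=1$ and $\hat f_\alpha\ge2$.*

1.3. *Examples.* Like Example 8 of [6], our model has countably many atoms, each followed by a move with at most two outcomes. Here the atoms share their terminal values, and fitting the options becomes a matching problem.

EXAMPLE 6. Let $\mathbb S$ be the set of finite sequences of positive integers. Write $|s|$ for the length of $s$, and $sl$ for $s$ followed by $l$. To each $s\in\mathbb S$ attach two vertices $s^-$ and $s^+$. The edges are

$$e_s=\{s^-,s^+\},\qquad e'_{sl}=\{s^+,(sl)^-\},\qquad e'_\varnothing=\{\varnothing^-\}.$$

For each vertex $i$ choose a rational $c_i>0$, with $\sum_ic_i\le\frac14$. Choose points $y_i\in(2,3)$ that are linearly independent over the rationals. The barycenters

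$$x_e\triangleq\frac{\sum_{i\in e}c_iy_i}{\sum_{i\in e}c_i}$$

are then pairwise distinct.

The states are the pairs $(e,i)$ with $i\in e$, and two more states $\omega_1,\omega_4$. Let $P$ charge every state. Put $S_0=\frac52$ and

$$(S_1,S_2)=(x_e,y_i)\ \text{ at }(e,i),\qquad S_1=S_2=n\ \text{ at }\omega_n.$$

The filtration is generated by $S$, and the only maturity is $2$.

The martingale condition in the second period says that $Q(e,i)=c_iu_e$ for some numbers $u_e$. The condition in the first period then follows if $S_2$ has law $\mu$, because $\mu$ has mean $S_0$. Thus $M$ corresponds bijectively to the solutions of

$$u_e\ge0,\qquad\sum_{e\ni i}u_e=b_i\triangleq\mu(\{y_i\})/c_i\quad\text{for every vertex }i,\tag{9}$$

with $Q(\omega_n)=\mu(\{n\})$. The elements of $M\cap\mathbb P$ correspond to the strictly positive solutions.

A *tree* is a nonempty set $\Gamma\subseteq\mathbb S$ closed under taking initial segments. It is *ill-founded* if it contains all finite initial segments of some infinite sequence, and *well-founded* otherwise. The trees form a compact subset of $\{0,1\}^{\mathbb S}$.

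Fix numbers $\eta_s>0$, $s\ne\varnothing$, with sum at most $1$. Given a tree $\Gamma$ and $\iota\in\{0,1\}$, put $\eta_\varnothing=\iota$. Put $\kappa_s=1$ for $s\in\Gamma$ and $\kappa_s=\eta_s$ otherwise, and set

$$b_{s^-}=\kappa_s+\eta_s,\qquad b_{s^+}=\kappa_s+\sum_l\eta_{sl}.\tag{10}$$

Then $0<b_i\le2$. Let $\mu^{\Gamma,\iota}$ give mass $c_ib_i$ to $y_i$, and distribute the remaining mass on $\{1,4\}$ so that the mean is $\frac52$. The remaining mass is at least $\frac12$, and the two atoms differ by at most $\frac16$, so both are positive. Hence $\mu^{\Gamma,\iota}\in\mathcal P$. The map $\Gamma\mapsto\mu^{\Gamma,\iota}$ is injective, and it is continuous by dominated convergence.

Finally, let $\omega_*=(e'_\varnothing,\varnothing^-)$ and $f=\mathbb 1_{\{\omega_*\}}/c_{\varnothing^-}$. This claim is a digital option on $S_1$.

LEMMA 7. *Let $\mu=\mu^{\Gamma,\iota}$.*

(a) *If $\Gamma$ is well-founded, then $M$ has exactly one element and $\hat f_M=\iota$. This element charges every state other than $\omega_*$, and it charges $\omega_*$ if and only if $\iota=1$.*

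(b) *If $\Gamma$ is ill-founded, then $M\cap\mathbb P\ne\varnothing$ and $\hat f_M=\iota+1$.*

PROOF. Write $u_{e'_s}=\eta_s+w_s$. The equation at $s^-$ gives $u_{e_s}=\kappa_s-w_s$, and (9) becomes

$$-\eta_s\le w_s\le\kappa_s,\qquad w_s=\sum_lw_{sl}\qquad(s\in\mathbb S).\tag{11}$$

Moreover $E_Q[f]=\iota+w_\varnothing$. The choice $w=0$ always solves (11).

(a) Let $w$ be a solution. For $n>|s|$, $w_s$ is the sum of $w_{s'}$ over the extensions $s'$ of $s$ of length $n$. The rearrangement is allowed because the terms are bounded below by the summable family $-\eta_{s'}$.

Since $\sum_{|s'|=n}\eta_{s'}\to0$, we get $w_s\ge0$. If $s\notin\Gamma$, no extension of $s$ lies in $\Gamma$, so $w_{s'}\le\eta_{s'}$ and the same sum gives $w_s=0$.

Now if $w_s>0$, then $w_{sl}>0$ for some $l$. Continuing in this way we would obtain an infinite branch of $\Gamma$. Hence $w=0$, and the assertions follow from (5).

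(b) Fix an infinite branch and $\lambda\in[0,1]$. Put $w_s=\lambda$ on the initial segments of the branch and $w_s=0$ elsewhere. This solves (11). For $\lambda=\frac12$ all the inequalities are strict. For $\lambda=1$ the upper bound $w_\varnothing\le1$ is attained. □

The failure of (1) and (2) can already be seen with a very small tree.

EXAMPLE 8. Take $\Gamma=\{s:|s|\le1\}$, which is well-founded. For each $l$, put $w=1$ at $\varnothing$ and at $(l)$, and $w=0$ elsewhere. The corresponding $u$ is nonnegative and satisfies (9), except that the sum at $i_l\triangleq(l)^+$ falls short by $1$. It defines a measure $R_l$ of total mass $1-c_{i_l}\to1$, and $\int f\,dR_l=\iota+1$.

Every $v\in K$ can be written as $g(S_2)+h(S_1)(S_2-S_1)$ with $g\in L^1(\mu)$ and $\mu(g)=0$. If $v$ is bounded from below, summing edge by edge gives

$$\int v\,dR_l=-c_{i_l}\,g(y_{i_l})\longrightarrow0.$$

The convergence holds because $c_{i_l}\le\mu(\{y_{i_l}\})$. Therefore $\limsup_l\int\xi\,dR_l\le0$ for every $\xi$ in the norm closure of $C$.

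For $\iota=1$ this gives $\hat f\ge2$, although $M$ consists of one equivalent measure and $\hat f_M=1$.

For $\iota=0$, a nonnegative $\xi$ in the norm closure of $C$ must vanish at $\omega_*$. It vanishes elsewhere by (5) and Lemma 7(a). So there is no free lunch with vanishing risk, and yet $M\cap\mathbb P=\varnothing$.

EXAMPLE 9. Assume (D) and NA, and let $k\ge2$. The ratio $O_{k-1}^j(a)/O_k^j(a)$ is an average of $d\mu_{k-1}^j/d\mu_k^j$ over $(a,\infty)$ if $a>S_0^j$, and over $(0,a)$ otherwise. Hence (8) holds if these densities tend to $0$ at both ends, as for Black–Scholes marginals. It fails if one of them tends to $1$ at either end.

**2. Abstract formulation.** We use the following known facts. For (F2)–(F5), see [10], Chapters 5, 6 and 9.

- **(F1)** If $Z$ is a martingale, $H$ is predictable, and the positive or the negative part of $(H\cdot Z)_T$ is integrable, then $(H\cdot Z)_T$ is integrable with mean zero [11].
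- **(F2)** If $K_0\cap L^0_+=\{0\}$, then $K_0-L^0_+$ is closed under a.s. convergence.
- **(F3)** A convex cone in $L^\infty$ is weak* closed if and only if it contains the a.s. limits of its uniformly bounded sequences.
- **(F4)** If $G\supseteq-L^\infty_+$ is a weak* closed convex cone and $G\cap L^\infty_+=\{0\}$, then some $Q\in\mathbb P$ has $E_Q\le0$ on $G$ (Kreps–Yan).
- **(F5)** A nonnegative $L^1$-bounded sequence has forward convex combinations that converge a.e. to a finite limit.
- **(F6)** If $\Delta_k^j\ge0$ for all $k$, there is a martingale with marginals $\mu_0^j,\dots,\mu_m^j$ [19].
- **(F7)** The set of ill-founded trees is complete analytic, and the set of well-founded trees is not analytic ([12], Theorems 27.1 and 14.11).

By (F1), if $Q\in M$, $v\in K$ and $v^-\in L^1(Q)$, then $E_Q[v]=0$.

LEMMA 10. *The polar of $C$ in $L^1(P)$ consists of $0$ and the positive multiples of the densities of the elements of $M$.*

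PROOF. The last remark shows that $E_Q\le0$ on $C$ for $Q\in M$. Conversely, a nonzero element of the polar is nonnegative, so after normalization it is the density of a probability $Q$. For bounded $g$ we have $\pm(g(Y_k^j)-\mu_k^j(g))\in C$. Thus $Q$ has the prescribed marginals.

If $A\in\mathcal F_{t-1}$ and $S^j_{t-1}$ is bounded on $A$, then $(\mathbb 1_A(S^j_t-S^j_{t-1}))\wedge n\in C$ for all $n$. By monotone convergence, $S^j$ is a $Q$-supermartingale. Since $E_Q[S_T^j]=S_0^j$, it is a martingale. □

PROOF OF PROPOSITION 1. Part (a) follows from Lemma 10 and (F4).

For (b) we argue as for the polarity in [6], Section 3. Clearly $E_Q\le0$ on $C_M$ for every $Q\in M$. Suppose $f\in L$ and $f\notin\overline C^Q$ for some $Q\in M$. The Hahn–Banach theorem gives a bounded $z$ with

$$E_Q[z\xi]\le0<E_Q[zf]\qquad\text{for all }\xi\in C.$$

By Lemma 10, $z\,dQ$ is a positive multiple of some $Q'\in M$, and $E_{Q'}[f]>0$. This identifies $C_M$ and proves the equality in (5). The inequality follows from the remark before Lemma 10. □

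2.1. *Proof of Theorem 2 and Corollary 5.* We work in Example 6. There $\mathcal P$ is a $G_\delta$ subset of an $\ell^1$ space, hence Polish.

PROOF OF THEOREM 2. The set $\mathcal E$ is the image of the Borel set of equivalent martingale measures under a continuous map, so it is analytic. By Lemma 7, $\mu^{\Gamma,0}\in\mathcal E$ exactly when $\Gamma$ is ill-founded. Now (a) follows from (F7).

The price systems $\mu^{\Gamma,1}$ form a compact subset of $\mathcal E$. On it, $\hat f_M$ equals $1$ for well-founded trees and $2$ for ill-founded trees. This proves (b). □

PROOF OF COROLLARY 5. By Lemma 7, the sets

$$\{\Gamma\mid\mu^{\Gamma,0}\in\mathcal A\}\qquad\text{and}\qquad\{\Gamma\mid\rho(\mu^{\Gamma,1})<2\}$$

contain only well-founded trees. Both are analytic. By (F7), each of them misses some well-founded tree, and Lemma 7(a) gives (a) and (b).

For (c), consider

$$\mathcal R_\alpha\triangleq\{(\mu,\xi)\in\mathcal P\times\mathbb R^\Omega\mid\xi\in C^{(\alpha)}\text{ for the price system }\mu\}.$$

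The set $\mathcal R_0$ is the projection of a Borel set of quadruples $(\mu,\xi,g,H)$, so it is analytic. Analytic sets are stable under countable unions, countable intersections, and Borel images and preimages. Since bounded pointwise convergence is a Borel condition, induction shows that every $\mathcal R_\alpha$ is analytic.

Hence the price systems with a free lunch of order $\alpha$ form an analytic set, and so does $\{\hat f_\alpha<2\}$. Since $C^{(\alpha)}\subseteq\overline C$, the first set is disjoint from $\mathcal E$, and $\hat f_\alpha\ge\hat f_M$ on $\mathcal E$. Apply (a) and (b). □

**3. The weak cone under full support.** In this section (D) is in force. In particular, $\mu_k^j$ is equivalent to Lebesgue measure for $k\ge1$. We drop the index $j$ when dealing with one asset at a time.

For convex $\psi$, put

$$D_\psi(x,y)\triangleq\psi(y)-\psi(x)-\psi'_+(x)(y-x)\ge0.$$

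Write $D_a$ when $\psi(y)=(y-a)^+$. Then $D_\psi=\int D_a\,\psi''(da)$. If $(Z_{k-1},Z_k)$ is a martingale with marginals $\mu_{k-1},\mu_k$, Tonelli's theorem gives

$$E[D_\psi(Z_{k-1},Z_k)]=\Delta_k[\psi].\tag{12}$$

In the same way,

$$\int O_k\,d\psi''=\mu_k(\psi)-\psi(S_0).\tag{13}$$

By (12) and (F1), if $Q\in M$, $v\in\widetilde K$ and $v^-\in L^1(Q)$, then $E_Q[v]=0$.

The central result of the section is the next one. It will be derived from Lemmas 12 and 13.

THEOREM 11. *If all the $\Delta_k^j$ are strictly positive, then $K^+\cap L^0_+=\{0\}$ and $K^+-L^0_+$ is Fatou closed.*

We first deduce Theorem 3 and Theorem 4(b).

PROOF OF THEOREM 3. (iii) ⇒ (i) is clear.

(i) ⇒ (ii). The variable $D_a(Y_{k-1},Y_k)-\Delta_k(a)$ belongs to $K$. By (D), its first term is positive with positive probability. So it is an arbitrage if $\Delta_k(a)\le0$.

(ii) ⇒ (iii). By Theorem 11 and (F3), the cone $G\triangleq(K^+-L^0_+)\cap L^\infty$ satisfies the hypotheses of (F4). It contains $C$, so the resulting measure lies in $M$ by Lemma 10. □

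PROOF OF THEOREM 4(b). The weak* closed cone $G$ above contains $C$, and $E_Q\le0$ on $G$ for every $Q\in M$. By Lemma 10 and the bipolar theorem,

$$G=\{\xi\in L^\infty\mid E_Q[\xi]\le0\ \forall Q\in M\}.$$

The set $M$ is stable under countable convex combinations. Hence $\sup_{Q\in M}E_Q[|f|]<\infty$ for every $f\in L$. Indeed, if $E_{Q_n}[|f|]\ge2^n$, then $f$ is not integrable under $\sum_n2^{-n}Q_n$.

If $f\in L$ is bounded from below, then $f\wedge n-\hat f_M\in G$ for all $n$. By Fatou closedness, $f-\hat f_M\in K^+-L^0_+$.

For general $f\in L$, apply this to $f^-$ to get $f^-\le x+v_1$ with $v_1\in K^+$. Then $E_Q[v_1]=0$ for all $Q\in M$. So $f+x+v_1$ is a nonnegative element of $L$ with weak price $\hat f_M+x$. It is therefore dominated by $\hat f_M+x+v_2$ for some $v_2\in K^+$. Take $v=v_2-v_1$.

The formula for $C_M$ follows from Proposition 1(b). □

For a real Borel function $F$ on $(0,\infty)$, let $\check F$ be the supremum of the affine functions that are $\le F$ a.e. If there is at least one, the supremum can be taken over countably many of them. In that case $\check F\le F$ a.e., and $\check F$ is a finite convex function.

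LEMMA 12. *Let $A$ and $h$ be $\mathcal F_{t-1}$-measurable, and suppose that*

$$A+\sum_j\big[F^j(S_t^j)+h^j(S_t^j-S_{t-1}^j)\big]\ge0\quad\text{a.s.}$$

*Then every $\check F^j$ is finite and, almost surely,*

$$A+\sum_j\big[\check F^j(y^j)+h^j(y^j-S_{t-1}^j)\big]\ge0\qquad\text{for all }y\in(0,\infty)^d.\tag{14}$$

PROOF. By (D), for almost every $\omega$ the assumed inequality holds with $S_t$ replaced by Lebesgue-a.e. $y$. Fix such an $\omega$. Let $n^j<\infty$ be the essential infimum of $y\mapsto F^j(y)+h^j(y-S^j_{t-1})$.

The variables $y^j$ are separated, so $A+\sum_jn^j\ge0$. Thus each $n^j$ is finite, and $n^j-h^j(y-S^j_{t-1})\le\check F^j(y)$ for all $y$. Sum over $j$. □

In particular $K_0\cap L^0_+=\{0\}$. Indeed, if $(H\cdot S)_T\ge0$, Lemma 12 with $F=0$ gives $(H\cdot S)_t\ge0$ for all $t$. Then (14) gives $H_1=0$, $H_2=0$, and so on.

For families $g=(g_k^j)$ and $\psi=(\psi_k^j)$, denote the payoff and the cost of the static position by

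$$\Pi(g,\psi)\triangleq\sum_{k,j}\big[g_k^j(Y_k^j)+\psi_k^j(Y_k^j)-\psi_k^j(Y_{k-1}^j)\big],\qquad p(g,\psi)\triangleq\sum_{k,j}\big[\mu_k^j(g_k^j)+\Delta_k^j[\psi_k^j]\big].$$

The next lemma adapts the envelope construction of [5, 13]. It rewrites a nonnegative outcome so that every part of it has nonnegative cost.

LEMMA 13. *Suppose all $\Delta_k^j\ge0$. Let $v\in K^+$ and $x\in\mathbb R$ satisfy $x+v\ge0$. Then there are a number $V_0\ge0$, functions $r_k^j\ge0$, convex functions $\chi_k^j$ and a predictable process $\theta$ with the following properties. For $t_{k-1}<t\le t_k$, define*

$$V_t=V_{t-1}+\sum_j\big[D_{\chi_k^j}(S^j_{t-1},S^j_t)+\theta_t^j(S^j_t-S^j_{t-1})+\mathbb 1_{\{t=t_k\}}r_k^j(S_t^j)\big].\tag{15}$$

*Then $V_T=x+v$ and, almost surely,*

$$V_{t-1}+\sum_j\big[D_{\chi_k^j}(S^j_{t-1},y^j)+\theta_t^j(y^j-S^j_{t-1})\big]\ge0\qquad\text{for all }y\in(0,\infty)^d.\tag{16}$$

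*Moreover,*

$$V_0+p(r,\chi)=x.\tag{17}$$

PROOF. Write $v=\Pi(g,\psi)-p(g,\psi)+(H\cdot S)_T$. For each asset put $\phi_{m+1}=0$ and, for $k=m,\dots,1$,

$$F_k=g_k+\psi_k+\phi_{k+1},\qquad\chi_k=\check F_k,\qquad r_k=F_k-\chi_k,\qquad\phi_k=\chi_k-\psi_k.$$

That $\chi_k$ is finite will be part of the induction. Put $V_T=x+v$ and, for $t_{k-1}\le t<t_k$,

$$V_t=x-p(g,\psi)+(H\cdot S)_t+\sum_j\Big\{\sum_{l<k}\big[g^j_l(Y^j_l)+\psi^j_l(Y^j_l)-\psi^j_l(Y^j_{l-1})\big]-\psi^j_k(Y^j_{k-1})+\chi^j_k(S^j_t)\Big\}.$$

We proceed backward from $V_T\ge0$. Let $t_{k-1}<t\le t_k$ and suppose $V_t\ge0$. Then $V_t$ has the form required in Lemma 12, with $h=H_t$, and with $F=F_k$ if $t=t_k$ and $F=\chi_k$ otherwise. The term $A$ does not involve $\chi_k$.

The lemma shows that $\chi_k$ is finite, and then $A=V_{t-1}-\sum_j\chi_k^j(S^j_{t-1})$. With $\theta_t^j=H_t^j+(\chi_k^j)'_+(S^j_{t-1})$ we obtain (15), and (14) becomes (16). Taking $y=S_{t-1}$ gives $V_{t-1}\ge0$. At the end,

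$$V_0=x-p(g,\psi)+\sum_j\phi_1^j(S_0^j)\ge0.$$

It remains to prove (17). Fix an asset and let $Z$ be a martingale as in (F6). Telescoping shows that

$$\sum_k\big[g_k(Z_k)+D_{\psi_k}(Z_{k-1},Z_k)\big]-\phi_1(S_0)-\sum_k\big[r_k(Z_k)+D_{\chi_k}(Z_{k-1},Z_k)\big]$$

is a martingale transform of $Z$. Its first sum is integrable by (12), and its second sum is nonnegative. By (F1), it is integrable with mean zero. Using (12) again and summing over the assets gives (17). □

PROOF OF THEOREM 11. Let $v\in K^+$ be nonnegative and apply Lemma 13 with $x=0$. By (17), $V_0=0$, $r=0$ a.e., and every $\chi_k^j$ is affine. So $v\in K_0$, and hence $v=0$.

Now let $-x\le\xi_n\le v_n$ with $v_n\in K^+$ and $\xi_n\to\xi$ a.s. By Lemma 13,

$$x+\xi_n-V_0^n-\Pi(r^n,\chi^n)\in K_0-L^0_+,\qquad V_0^n+p(r^n,\chi^n)=x,$$

where all the terms of the last sum are nonnegative.

Adding an affine function to a component of $\chi^n$ changes $\Pi$ by an element of $K_0$ and leaves $p$ unchanged. So we may assume that each component is nonnegative and vanishes at the corresponding $S_0^j$.

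Each $\Delta_k^j$ is bounded away from zero on compact sets. Hence the measures $(\chi^n)''$ are locally uniformly bounded, and the functions $\chi^n$ are locally uniformly Lipschitz. Along a subsequence, $V_0^n\to V_0$, and $\chi^n\to\chi$ locally uniformly. The second derivatives then converge vaguely.

By (F5), after passing to forward convex combinations we may also assume that $r^n\to r$ a.e. Fatou's lemma and vague convergence give $V_0+p(r,\chi)\le x$. By (F2),

$$x+\xi-V_0-\Pi(r,\chi)\in K_0-L^0_+.$$

Therefore $\xi\le\Pi(r,\chi)-p(r,\chi)+(H\cdot S)_T$ for some $H$, and the right-hand side belongs to $K^+$. □

It remains to see when, and in what sense, the nonintegrable spreads can be dispensed with.

PROOF OF THEOREM 4(a). We may assume $0\le f\le1$. Put $x=\hat f_M$, choose $v\in K^+$ with $f\le x+v$, and apply Lemma 13. Fix $\varepsilon>0$.

*Step 1: insuring against large moves.* Let $B=[1/N,N]^d$ contain $S_0$, and let $E$ be the event that $S$ leaves $B$. For a given asset, let $\sigma'$ be the first time it exceeds $N$ and $\sigma''$ the first time it falls below $1/N$, each set equal to $T$ if this never happens. The nonnegative payoffs

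$$S_{\sigma'}/N\qquad\text{and}\qquad(2-NS_T)^++N(S_T-S_{\sigma''})$$

are at least $1$ on the respective exit events. They cost $S_0/N$ and at most $2\mu_m((0,2/N))$. So for $N$ large we have $\mathbb 1_E\le\varepsilon+v_0$ with $v_0\in K$. Fix such an $N$.

*Step 2: bounding the strategy.* Let $\sigma$ be the first time at which $S_t\notin B$ or $V_t\ge1$, with $\sigma=T$ if there is none. On $\{t\le\sigma\}$ we have $S_{t-1}\in B$ and $V_{t-1}<1$.

Apply (16) with $y=S_{t-1}$, except that the $j$th coordinate is $2N$ or $1/(2N)$. This gives a constant $\Lambda$ such that $|\theta_t^j|\le\Lambda$ on $\{t\le\sigma\}$, for all $t$ and $j$.

*Step 3: truncating the options.* For $n>N$, replace each $\chi=\chi_k^j$ by a convex function $\tilde\chi$ with

$$\tilde\chi''=\mathbb 1_{(1/n,n)}\,\chi''+\Lambda(\delta_{1/n}+\delta_n).$$

These functions are Lipschitz. Since $\Delta_k^j$ vanishes at $0$ and at $\infty$, we can fix $n$ so large that $p(r,\tilde\chi)\le p(r,\chi)+\varepsilon$.

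Define $\widetilde V$ by (15), starting from $V_0$, with $\tilde\chi$ and $\theta_t\mathbb 1_{\{t\le\sigma\}}$ in place of $\chi$ and $\theta_t$. By (13) and (17), $\widetilde V_T\le x+\varepsilon+v_1$ for some $v_1\in K$.

Let $z\in[1/N,N]$ and $|h|\le\Lambda$. The function $y\mapsto D_{\tilde\chi}(z,y)+h(y-z)$ agrees with $D_\chi(z,y)+h(y-z)$ on $[1/n,n]$. It is nondecreasing to the right of this interval and nonincreasing to its left.

It follows that $\widetilde V_t=V_t$ for $t<\sigma$, and also for $t=\sigma$ outside $E$. By (16), $\widetilde V_\sigma\ge0$ everywhere. After $\sigma$, the process $\widetilde V$ is nondecreasing.

Outside $E$, either $V_\sigma\ge1$, or $\sigma=T$ and $V_T\ge f$. Thus $f\le\widetilde V_T+\mathbb 1_E$, which gives $\hat f\le x+2\varepsilon$. Together with (5), this proves the claim. □

PROOF OF THEOREM 4(c). Suppose (8) holds. By (13), a convex $\psi$ with $\Delta_k[\psi]<\infty$ is integrable under $\mu_k$ and $\mu_{k-1}$, and $\Delta_k[\psi]=\mu_k(\psi)-\mu_{k-1}(\psi)$. Hence $K=K^+=\widetilde K$. The other two properties follow from Theorem 11 and part (b).

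Suppose (8) fails for some asset and some $k$, necessarily $k\ge2$. Choose $a_n$ with $\Delta_k(a_n)\le2^{-n}O_k(a_n)$. The ratio in (8) is continuous and positive, so each compact set contains only finitely many terms of this sequence. There is therefore a finite convex $\psi$ with

$$\psi''=\sum_n\frac{\delta_{a_n}}{O_k(a_n)}.$$

Then $x\triangleq\Delta_k[\psi]<\infty$, while $\mu_k(\psi)=\infty$ by (13). The claim $f=D_\psi(Y_{k-1},Y_k)$ is nonnegative, and $E_Q[f]=x$ for all $Q\in M$.

Assume that $f\le x+v$ with $v\in K$. Taking expectations under an element of $M\cap\mathbb P$ gives $f=x+v$. This is an identity of the form

$$\text{constant}+\sum_{l,j}F_l^j(Y_l^j)+(H\cdot S)_T=0,$$

in which the function attached to our asset and to the date $t_k$ is $\psi-g$, with $g\in L^1(\mu_k)$.

In such an identity all the $F_l^j$ are a.e. affine. Indeed, by (D), $\sum_jF_m^j(y^j)$ is a.e. affine in $y$, so each $F_m^j$ is a.e. affine. These terms can be absorbed in the constant and in $H$. Then (D) gives $H_T=0$, and we continue backward in time.

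It follows that $\psi\in L^1(\mu_k)$, a contradiction. Thus $f-x\notin K-L^0_+$, and $v$ cannot be taken in $K$. By part (a), $f\wedge n-x-1/n\in K-L^0_+$ for every $n$. So $K-L^0_+$ is not Fatou closed either. □

**4. Comparison with earlier approaches.** The example of [2] concerns closedness, in a model with one maturity for which a pricing measure is given. Theorem 2 shows that the fundamental theorem and the value in (2) fail as well, however many countable rounds of limits are allowed. Theorem 4(c) shows that under (D) a single maturity always gives Fatou closedness. It also identifies the exact obstruction for several maturities.

The closedness results of [14] concern the form of the limiting strategy rather than its cost. They are applied in [15] to exponential utility maximization in two periods. The criterion of [17] is a sufficient condition on cones of random variables. Under (D), the conditions in Theorems 3 and 4(c) are necessary and sufficient, and they involve only the quoted prices.

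Convex envelopes, generalized integrals and the accompanying compactness argument come from the pathwise theory of Beiglböck, Nutz and Touzi [5]. See [13] for several periods and [8] for several assets. For two marginals, the link between irreducibility and a martingale coupling equivalent to their product appears in [4]. Theorems 3 and 4 allow an arbitrary filtration, trading between maturities, and measurable claims that need not be functions of the stock prices.

That (1) can fail with infinitely many arbitrary assets is known from [18]. Transfinite sequential closures go back to Mazurkiewicz and Banach; see [16]. The coding of trees by matchings in countable graphs is familiar in logic; see [3]. The new point in Example 6 is that one stock and its own European options already produce an infinite matching problem. The martingale condition supplies the weights $c_i$ that turn the nonsummable family $(b_i)$ into a probability.

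Our positive results do not cover continuous time, or models such as those with bounded returns. Theorem 2 shows that some restriction on the model is unavoidable.

4.1. *Options at every date.* In Example 6 no options mature at the first date. This feature can be removed if the filtration carries a nontraded factor.

PROP\-OSITION 14. *Assertions* (a) *and* (b) *of Theorem 2 also hold in a model with one bounded stock, two periods and options at both dates.*

PROOF. Keep the graph of Example 6. Choose disjoint intervals $J_i=[y_i,y_i+\ell_i]\subset(2,3)$ with $\ell_i>0$, and put $c_i=\ell_i^2/4$. Then $\sum_i\ell_i\le1$ and $\sum_ic_i\le\frac14$. Let $S_0=\frac52$. At date $1$, one of the following is revealed.

- An edge $e$ and a number $\zeta\in[0,1]$. Then $S_2$ is one of the points $y_i+\ell_i\zeta$, $i\in e$, and $S_1$ is their barycenter with weights $c_i$.
- A mark $*$ and a number $z\in[2,3]$. Then $S_1=z$ and $S_2\in\{1,4\}$.

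Let $P$ be equivalent to counting measure in the discrete variables times Lebesgue measure in the continuous one. Let $\mu_1$ be uniform on $[2,3]$. With $b$ as in (10), let $\mu_2$ spread the mass $c_ib_i$ uniformly on $J_i$. Place the remaining mass on $\{1,4\}$ so that the mean is $\frac52$. Finally, let $f$ be $1/c_{\varnothing^-}$ times the indicator that the edge $e'_\varnothing$ is revealed.

A measure in $M$ has density $c_iu_e(\zeta)$ at $(e,\zeta,i)$, where $u(\zeta)$ solves (9) for a.e. $\zeta$.

Conversely, take a solution $u$ of (9) and use it for all $\zeta$. The mass placed on the edges contributes to the law of $S_1$ a density which, by the Cauchy–Schwarz inequality, is at most

$$\sum_eu_e\frac{(\sum_{i\in e}c_i)^2}{\sum_{i\in e}c_i\ell_i}\le\sum_eu_e\sum_{i\in e}\frac{c_i}{\ell_i}=\sum_i\frac{b_i\ell_i}{4}\le\frac12.$$

Give the mark $*$ the complementary density on $[2,3]$, followed by the martingale transition to $\{1,4\}$. We obtain a martingale measure under which $S_1$ has law $\mu_1$. The law of $S_2$ agrees with $\mu_2$ on $(2,3)$. It also agrees on $\{1,4\}$, because the total masses and the means coincide. This measure is equivalent to $P$ when $u$ is strictly positive.

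Hence, exactly as in Lemma 7, for $\iota=0$ an equivalent element of $M$ exists if and only if $\Gamma$ is ill-founded. For $\iota=1$ one always exists, and $\hat f_M$ is $1$ or $2$ according as $\Gamma$ is well-founded or ill-founded.

The price system depends continuously on $\Gamma$. Since $L^1(P)$ is separable, $\mathcal P$ is Polish and $\mathcal E$ is analytic. We conclude by (F7). □
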